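\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Separation dimension and maximum degree]{The maximum separation dimension of graphs of degree $\Delta$ is $\Delta/2+\Theta(\log\Delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separation dimension of a graph is the least number of vertex orderings such that, for any two disjoint edges, one edge entirely precedes the other in some ordering. Its maximum over graphs of maximum degree $\Delta$ was known to lie between $\lceil\Delta/2\rceil$ and $20\Delta$. We improve both bounds and show that this maximum is $\Delta/2+\Theta(\log\Delta)$.
\end{abstract}

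\maketitle

\section{Introduction}

Graphs are finite and simple. A linear ordering of $V(G)$ \emph{separates} two disjoint edges if both ends of one edge precede both ends of the other. The \emph{separation dimension} $\pi(G)$ is the least size of a non-empty family of orderings such that every two disjoint edges are separated by some member. It equals the boxicity of the line graph of $G$ \cite{BCGMR}. Let $f(\Delta)$ be the maximum of $\pi(G)$ over graphs of maximum degree at most $\Delta$.

Work of Chandran, Mathew and Sivadasan \cite{CMS} gives $f(\Delta)=O(\Delta\log\log\Delta)$. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad \cite{ABCMR} proved that $f(\Delta)\le 2^{9\log^*\Delta}\Delta$, and that almost all $\Delta$-regular graphs have separation dimension at least $\lceil\Delta/2\rceil$. Scott and Wood \cite{SW} obtained the first linear upper bound, $f(\Delta)<20\Delta$. To our knowledge, the best bounds until now were therefore
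\[
\lceil\Delta/2\rceil\le f(\Delta)<20\Delta .
\]
We determine the leading constant and the order of the second term.

\begin{thm}\label{upper}
There is an absolute constant $C$ such that, for every $\Delta\ge2$, every graph $G$ of maximum degree at most $\Delta$ satisfies $\pi(G)\le\Delta/2+C\ln\Delta$.
\end{thm}

\begin{thm}\label{lower}
Fix $\Delta\ge3$, and let $G$ be a uniformly random $\Delta$-regular graph on $n$ labelled vertices, with $\Delta n$ even. With probability tending to $1$ as $n\to\infty$,
\[
\pi(G)>\Delta/2+\log_2\Delta-4 .
\]
\end{thm}

Together these give
\[
f(\Delta)=\Delta/2+\Theta(\log\Delta).
\]
We do not determine the coefficient of the logarithm, and our constant $C$ is large. A short version of the argument gives an explicit bound, which is below $20\Delta$ for all $\Delta\ge7$.

\begin{thm}\label{explicit}
For every $\Delta\ge1$ we have $f(\Delta)\le2\Delta+51\ln\Delta+25$.
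\end{thm}

\subsection*{Outline}
Suppose that $G$ is properly coloured with $\Delta^{O(1)}$ colours. As in \cite{BCGMR,SW}, $O(\log\Delta)$ orderings separate all disjoint edges with different pairs of colours. To handle edges with the same pair of colours, we orient $G$ with out-degrees at most $\Delta/2+O(\log\Delta)$, in such a way that the colours determine the directions (Section~\ref{sec:orient}). It then suffices to separate arcs whose heads have the same colour. The key step, Lemma~\ref{rounds}, uses two orderings to deal with two out-arcs at almost every vertex. Section~\ref{sec:schedule} applies it with only $O(\log\Delta)$ orderings wasted. The use of Hall's theorem there is inspired by the work of Alon, McDiarmid and Reed \cite{AMR} on star arboricity.

For the lower bound, we view $k$ orderings as a map from $V(G)$ to a grid $[m]^k$. If the orderings are separating and $k$ is close to $\Delta/2$, we show that a typical vertex is confined to about $m^{k-\log_2\Delta+O(1)}$ grid points. A first-moment argument shows that in a random regular graph this exponent must be at least $\Delta/2$.

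\subsection*{Tools}
We write $[K]=\{1,\dots,K\}$. A \emph{distance-$r$ colouring} gives different colours to distinct vertices at distance at most $r$. A graph of maximum degree at most $\Delta$ has one with $\Delta^r+1$ colours, by greedy colouring. We use the following standard results; see \cite{AS,MU,McD}.

\begin{itemize}
\item \emph{Local Lemma.} If each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d\ge1$ of the others, and $4pd\le1$, then with positive probability none occurs.
\item \emph{Chernoff's bound.} If $X$ is binomial with mean $\mu$ and $0<\delta<1$, then $\PP(|X-\mu|\ge\delta\mu)\le2e^{-\delta^2\mu/3}$.
\item \emph{Hoeffding's inequality.} If $X=\sum X_i$, where the $X_i$ are independent and $|X_i|\le a_i$, then $\PP(|X-\EE X|\ge s)\le2\exp(-s^2/(2\sum a_i^2))$ for $s>0$.
\item \emph{McDiarmid's inequality.} If $F$ is a function of $n$ independent variables, and changing one variable changes $F$ by at most $\gamma$, then $\PP(F\ge\EE F+s)\le\exp(-2s^2/(n\gamma^2))$ for $s>0$.
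\end{itemize}

We also need cubic expanders. There is an absolute constant $\eta\in(0,1]$ such that, for every even $B\ge4$, some cubic graph $\Gamma$ on $[B]$ satisfies
\begin{equation}\label{expander}
e_\Gamma(S,[B]\setminus S)\ge\eta\min\{|S|,B-|S|\}\qquad\text{for all }S\subseteq[B].
\end{equation}
For large $B$ a random cubic graph works \cite{Bol88}. For the finitely many remaining $B$, take any connected cubic graph and decrease $\eta$.

In Sections~\ref{sec:two}--\ref{sec:orient}, all implied constants are absolute.

\section{Two ways to separate edges}\label{sec:two}

The first lemma is a variant of an argument in \cite{BCGMR,SW}. In a proper colouring $c$, the \emph{colour pair} of an edge $uv$ is the set $\{c(u),c(v)\}$.

\begin{lem}\label{pairs}
Let $c$ be a proper colouring of $G$ with at most $K$ colours, where $K\ge3$. There are $\lceil17\ln K\rceil$ orderings of $V(G)$ such that any two disjoint edges with different colour pairs are separated by one of them.
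\end{lem}

\begin{proof}
Fix a linear order $\prec$ on $V(G)$. Form a random ordering by listing the $K$ colour classes in uniformly random order, and listing each class according to $\prec$ or its reverse, independently with probability $1/2$ each.

For two disjoint pairs of colours, with probability $1/3$ both classes of one pair precede both classes of the other. This separates all edges with the first colour pair from all edges with the second.

For an ordered triple $(\alpha,\beta,\gamma)$ of distinct colours, consider the following event: either the classes occur in the order $\beta,\alpha,\gamma$ and class $\alpha$ follows $\prec$, or they occur in the order $\gamma,\alpha,\beta$ and class $\alpha$ is reversed. It has probability $1/6$. It separates all edges $uv,xy$ with $c(u)=c(x)=\alpha$, $u\prec x$, $c(v)=\beta$ and $c(y)=\gamma$.

These two kinds of event cover all the required pairs of edges. Take $p=\lceil17\ln K\rceil$ independent orderings. The probability that one of the events never occurs is at most
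\[
\tfrac18K^4(2/3)^p+K^3(5/6)^p\le\tfrac18K^{-2}+K^{-0.09}<1.\qedhere
\]
\end{proof}

Now let $D$ be an oriented graph. A colouring $c\colon V(D)\to[K]$ is \emph{admissible} if, for every vertex $u$, the vertices of $\{u\}\cup N^+(u)$ have distinct colours. Given such a colouring, list $N^+(u)$ as $v_1,v_2,\dots$ in increasing order of colour. The \emph{packets} of $u$ are the sets $\{v_1,v_2\},\{v_3,v_4\},\dots$, the last of which may be a singleton. Packets of different vertices are regarded as different objects.

A \emph{round} consists of a set $R\subseteq[K]$ of colours and a collection of packets, which it is said to \emph{serve}, subject to two rules:
\begin{itemize}
\item at most one packet of each vertex is served;
\item if a packet of $u$ is served, then $c(u)\notin R$ and all members of the packet have colours in $R$.
\end{itemize}

\begin{lem}\label{rounds}
Let $c$ be an admissible colouring of $D$, and suppose that $r$ rounds together serve all packets. Then there are $2r$ orderings of $V(D)$ such that any two disjoint arcs whose heads have the same colour are separated by one of them.
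\end{lem}

\begin{proof}
Fix a linear order $\prec$ on $V(D)$. Let $<_1$ and $<_2$ both order the vertices by increasing colour, with ties broken by $\prec$ in $<_1$ and by the reverse of $\prec$ in $<_2$.

For each round, define maps $\phi_1,\phi_2\colon V(D)\to V(D)$ as follows. If a packet of $u$ is served, let $\phi_1(u)$ be its member of least colour and $\phi_2(u)$ its member of greatest colour. Otherwise let $\phi_1(u)=\phi_2(u)=u$. For $i=1,2$, let $L_i$ be the ordering obtained by sorting the vertices $u$ according to the position of $\phi_i(u)$ in $<_i$, breaking ties arbitrarily. This gives two orderings per round.

Let $u\to v$ and $x\to y$ be disjoint arcs with $c(v)=c(y)$. By symmetry assume $v\prec y$, so that $v<_1y$ and $y<_2v$. Consider a round serving the packet of $u$ that contains $v$. The common colour of $v$ and $y$ lies in $R$, so $\phi_1$ and $\phi_2$ fix both $v$ and $y$. Also
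\[
\phi_1(u)\le_1v\qquad\text{and}\qquad v\le_2\phi_2(u).
\]
We claim that
\begin{equation}\label{dichotomy}
y\le_1\phi_1(x)\qquad\text{or}\qquad\phi_2(x)\le_2y .
\end{equation}
If no packet of $x$ is served, this holds because $c(x)\ne c(y)$. If the served packet of $x$ contains $y$, then $y=\phi_1(x)$ or $y=\phi_2(x)$. Otherwise the served packet consists of consecutive members of the sorted list $N^+(x)$, and $y$ is another member of that list. So the colours in the packet are all greater than $c(y)$ or all less than $c(y)$. This proves \eqref{dichotomy}.

In the first case of \eqref{dichotomy} we have $\phi_1(u)\le_1v<_1y\le_1\phi_1(x)$, so $u,v$ precede $x,y$ in $L_1$. In the second case we have $\phi_2(x)\le_2y<_2v\le_2\phi_2(u)$, so $x,y$ precede $u,v$ in $L_2$.
\end{proof}

These two lemmas already give the explicit bound.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $G_0=G$ have maximum degree at most $\Delta$, and put $\Delta_i=\lfloor\Delta/2^i\rfloor$. For $i=0,\dots,\lfloor\log_2\Delta\rfloor$, take a maximum cut $(A_i,B_i)$ of $G_i$. Let $D_i$ consist of the cut edges, directed from $A_i$ to $B_i$, and let $G_{i+1}$ consist of the remaining edges, both on the vertex set $V(G)$. A maximum cut contains at least half the edges at each vertex. Hence $G_i$ has maximum degree at most $\Delta_i$, and the $D_i$ partition $E(G)$.

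Colour each vertex by its sides in all these cuts, together with its colour in a distance-$2$ colouring of $G$. This proper colouring uses at most $2\Delta(\Delta^2+1)\le4\Delta^3$ colours and is admissible for every $D_i$. Taking $R$ to be the set of colours on $B_i$, we can serve all packets of $D_i$ in $\lceil\Delta_i/2\rceil=\Delta_i-\Delta_{i+1}$ rounds. The total number of rounds is $\Delta$.

Two edges with the same colour pair belong to the same $D_i$, and their heads have the same colour. So Lemmas~\ref{pairs} and~\ref{rounds} give
\[
\pi(G)\le2\Delta+\lceil17\ln(4\Delta^3)\rceil\le2\Delta+51\ln\Delta+25.\qedhere
\]
\end{proof}

\section{Scheduling the packets}\label{sec:schedule}

\begin{prop}\label{heads}
Let $\Delta\ge2$, and let $D$ be an orientation of a graph of maximum degree at most $\Delta$ in which all out-degrees are at most $a$. There are a colouring of $V(D)$ with $\Delta^{O(1)}$ colours and at most $a+O(\log\Delta)$ orderings of $V(D)$ such that any two disjoint arcs whose heads have the same colour are separated by one of the orderings.
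\end{prop}

\begin{proof}
We may assume $a\le\Delta$. Let $h=\lceil C_0\ln\Delta\rceil$, where $C_0$ is a sufficiently large absolute constant; in particular $\eta h\ge1$. Let $B\ge4$ be the least even integer with $6hB\ge a$. Then $6hB\le a+24h$ and $B\le\Delta+4$.

Attach new pendant out-neighbours so that every original vertex has out-degree exactly $6hB$. It suffices to treat the enlarged oriented graph and then restrict to $V(D)$. The new vertices have no out-neighbours, and so will have no packets.

\smallskip\noindent\emph{The colouring.}
Assign each vertex $v$ a \emph{block} $\beta(v)\in[B]$ independently and uniformly at random. For an original vertex $u$, let $n_i(u)$ be the number of its out-neighbours in block $i$. By Chernoff's bound, the condition
\begin{equation}\label{blocks}
|n_i(u)-6h|\le\eta h\qquad\text{for all }i\in[B]
\end{equation}
fails with probability at most $2Be^{-\eta^2h/18}$. The vertex $u$ shares an out-neighbour with at most $\Delta^2$ other vertices. So, as $C_0$ is large, the Local Lemma gives a choice of $\beta$ for which \eqref{blocks} holds at every original vertex. Fix this choice.

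Let $c_1$ be a distance-$2$ colouring of the original graph with $\Delta^2+1$ colours. Extend it with $6hB$ further colours, so that the new out-neighbours of each vertex have distinct colours. Put $c(v)=(\beta(v),c_1(v))$, and identify these pairs with $[K]$ in lexicographic order. Then $c$ is admissible, and $K=B(\Delta^2+1+6hB)=\Delta^{O(1)}$.

Each original vertex $u$ has exactly $3hB$ packets, all of size two. The \emph{home} of a packet is the block of its member of smaller colour. Every $n_i(u)$ is positive, so a packet with home $i$ lies within blocks $i$ and $i+1$. Let $\ell_i(u)$ be the number of packets of $u$ with home $i$. This is the number of odd positions among $n_i(u)$ consecutive positions in the sorted list $N^+(u)$. Hence $|\ell_i(u)-n_i(u)/2|\le1/2$, and so
\begin{equation}\label{loads}
|\ell_i(u)-3h|\le\eta h,\qquad\sum_{i\in[B]}\ell_i(u)=3hB .
\end{equation}

\smallskip\noindent\emph{The main rounds.}
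Let $\Gamma$ be a cubic graph satisfying \eqref{expander}. For each edge $ij$ of $\Gamma$, create $2h$ rounds whose set $R$ consists of the colours with first coordinate in $\{i,i+1,j,j+1\}$. This gives $3hB$ rounds. Once the sets $R$ are fixed, the packets of different vertices can be scheduled independently.

Fix an original vertex $u$. Call a main round \emph{available} to a packet of $u$ if the corresponding edge of $\Gamma$ contains the packet's home. Consider any set of packets of $u$, and let $S$ be the set of their homes. Applying \eqref{loads} to $S$ and to its complement, the number of these packets is at most
\[
\sum_{i\in S}\ell_i(u)\le3h|S|+\eta h\min\{|S|,B-|S|\}.
\]
The number of rounds available to at least one of them is
\[
2h\cdot\frac{3|S|+e_\Gamma(S,[B]\setminus S)}2\ge3h|S|+\eta h\min\{|S|,B-|S|\}.
\]
By Hall's theorem, the packets of $u$ can be matched to distinct available rounds. The colours of each packet lie in the set $R$ of its round. Serve the packet in that round unless $c(u)\in R$. This exception occurs only for edges of $\Gamma$ containing $\beta(u)$ or $\beta(u)-1$, and there are at most six such edges. So at most $12h$ packets of $u$ remain unserved.

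\smallskip\noindent\emph{The extra rounds.}
Choose $r'=200h+\lceil300\ln K\rceil$ independent uniformly random subsets of $[K]$. For an ordered triple of distinct colours, the number of subsets that omit the first colour and contain the other two is binomial with mean $r'/8$. By Chernoff's bound, it is less than $12h$ with probability at most $2e^{-r'/96}<K^{-3}$. We can therefore fix the subsets so that this number is at least $12h$ for every triple.

Use these subsets as the sets $R$ of $r'$ extra rounds. Each remaining packet of $u$ may be served in at least $12h$ of them, so these packets can be assigned greedily to distinct extra rounds. All packets are now served, and Lemma~\ref{rounds} gives $2(3hB+r')\le a+O(\log\Delta)$ orderings as required.
\end{proof}

\section{Nearly balanced orientations determined by colours}\label{sec:orient}

Every graph of maximum degree $\Delta$ has an orientation with out-degrees at most $\lceil\Delta/2\rceil$. We need an orientation that is nearly as good and can be read off from a small colouring.

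\begin{prop}\label{orient}
Let $\Delta\ge2$. Every graph $G$ of maximum degree at most $\Delta$ has an orientation with out-degrees at most $\Delta/2+O(\log\Delta)$ and a proper colouring with $\Delta^{O(1)}$ colours such that all edges between any two given colour classes have the same direction.
\end{prop}

\begin{proof}
For bounded $\Delta$, take a proper $(\Delta+1)$-colouring and direct each edge towards its larger colour. So assume that $\Delta$ is large. Since $G$ is a subgraph of a $\Delta$-regular graph, we may also assume that $G$ is $\Delta$-regular. Put
\[
\rho=10\sqrt{\Delta\ln\Delta},\qquad t=24\rho^2/\Delta=2400\ln\Delta,
\]
so that $t\le\rho\le\Delta/8$. The \emph{imbalance} of a vertex is its out-degree minus its in-degree. We will make every imbalance at most $t+2$, so that every out-degree is at most $\Delta/2+t/2+1$.

By Hoeffding's inequality, if $X=\sum X_i$ with the $X_i$ independent, $|X_i|\le a_i$ and $\sum a_i^2\le\Delta$, then
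\begin{equation}\label{hoeffding}
\PP(|X-\EE X|\ge\rho)\le2\Delta^{-50}.
\end{equation}

\smallskip\noindent\emph{Step 1: a small set to absorb the imbalance.}
Put each vertex into a set $U$ independently with probability $3\rho/\Delta$. By \eqref{hoeffding} and the Local Lemma (with $d=\Delta^2$), we can fix $U$ so that
\[
2\rho\le d_U(v):=|N(v)\cap U|\le4\rho\qquad\text{for every vertex }v.
\]
Let $W=V(G)\setminus U$. Call an edge \emph{internal} if both ends lie in $U$ or both lie in $W$. Fix a distance-$4$ colouring $c_0\colon V(G)\to[K]$, where $K=\Delta^4+1$.

\smallskip\noindent\emph{Step 2: a rule for orienting the edges.}
A \emph{seed} consists of a vector in $\{-1,1\}^K$ and a linear order on $[K]$. Let $\Omega$ be the set of seeds. Given a seed $(z_v,<_v)$ for each vertex $v$, we orient $G$ as follows. We write $\xi(u,v)=1$ and $\xi(v,u)=-1$ when an edge is directed from $u$ to $v$.

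For an internal edge $uv$ with $c_0(u)<c_0(v)$, set $\xi(u,v)=z_u(c_0(v))$. Let $b(v)$ be the sum of $\xi(v,x)$ over the internal edges $vx$. For $w\in W$, define
\[
j(w)=\begin{cases}
\lceil(d_U(w)-b(w)+t)/2\rceil&\text{if }|b(w)|\le\rho,\\
0&\text{otherwise.}
\end{cases}
\]
Since $t\le\rho$ and $d_U(w)\ge2\rho$, we have $0\le j(w)\le d_U(w)$. Sort $N(w)\cap U$ by the order $<_w$ on their $c_0$-colours. Direct the edges to the first $j(w)$ of these neighbours away from $w$, and the others towards $w$. If $|b(w)|\le\rho$, then the imbalance of $w$ is
\begin{equation}\label{imbW}
b(w)+2j(w)-d_U(w)\in[t,t+2).
\end{equation}

\smallskip\noindent\emph{Step 3: independent uniform seeds.}
Choose the seeds independently and uniformly from $\Omega$. We claim that each vertex $v$ has imbalance greater than $t+2$ with probability at most $p:=\Delta^{-40}$.

The directions of the internal edges are independent and uniform, because the neighbours of any vertex have distinct $c_0$-colours. So $\PP(|b(x)|>\rho)\le2\Delta^{-50}$ for every vertex $x$. For $v\in W$, the claim follows from \eqref{imbW}.

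For $v\in U$, the imbalance is $b(v)-T_v$, where we define
\[
T_v=\sum_{w\in N(v)\cap W}\xi(w,v),\qquad
S_v=\sum_{w\in N(v)\cap W}\frac{b(w)}{d_U(w)}.
\]
The sum $S_v$ is a linear combination of the signs of at most $\Delta^2$ internal edges. Each coefficient has absolute value at most $1/(2\rho)$, since an edge with both ends in $N(v)\cap W$ makes two contributions of opposite sign. Thus $\EE S_v=0$, and \eqref{hoeffding} applies to $S_v$ because $\Delta^2/(4\rho^2)\le\Delta$.

Conditional on all the vectors $z_x$, the terms of $T_v$ are independent, as they depend on different orders $<_w$. So \eqref{hoeffding} applies conditionally to $T_v$, whose conditional mean is
\[
\mu_v=\sum_{w\in N(v)\cap W}\frac{2j(w)-d_U(w)}{d_U(w)}.
\]
Hence, except with probability at most $2(\Delta+3)\Delta^{-50}\le p$, we have $|S_v|\le\rho$, $|T_v-\mu_v|\le\rho$, and $|b(x)|\le\rho$ for all $x\in\{v\}\cup N(v)$. In that case \eqref{imbW} and $|N(v)\cap W|\ge\Delta/2$ give
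\[
\mu_v\ge\sum_{w\in N(v)\cap W}\frac{t}{d_U(w)}-S_v\ge\frac{t\Delta}{8\rho}-\rho=2\rho .
\]
Then $T_v\ge\rho$, and the imbalance of $v$ is at most $0$. This proves the claim.

\smallskip\noindent\emph{Step 4: polynomially many seeds suffice.}
We use a sampling argument in the style of Newman \cite{New}. For a vertex $v$, let $\mathcal A_v\subseteq\Omega^K$ be the set of tuples $(\omega_1,\dots,\omega_K)$ such that $v$ has imbalance greater than $t+2$ when every vertex $x$ receives the seed $\omega_{c_0(x)}$. The imbalance of $v$ depends only on the seeds in the ball of radius two about $v$, and $c_0$ is injective on this ball. By Step~3, therefore, $|\mathcal A_v|\le p|\Omega|^K$.

Name the vertices of the ball by their $c_0$-colours. Then $\mathcal A_v$ is determined by the name of $v$, the names occurring in $U$ and in $W$, and the graph induced on the ball. So, however large $G$ is, the number of distinct sets $\mathcal A_v$ is at most $K3^K2^{K^2}\le2^{3K^2}$.

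Let $M=2K^3\Delta^{80}$. Choose a table of independent uniform seeds $\omega_{i,s}$, for $i\in[K]$ and $s\in[M]$. Let $F_v$ be the proportion of tuples $(s_1,\dots,s_K)\in[M]^K$ with $(\omega_{1,s_1},\dots,\omega_{K,s_K})\in\mathcal A_v$. Then $\EE F_v\le p$, and changing one of the $KM$ entries of the table changes $F_v$ by at most $1/M$. McDiarmid's inequality gives
\[
\PP(F_v>2p)\le e^{-2p^2M/K}=e^{-4K^2}.
\]
By a union bound over the distinct sets $\mathcal A_v$, we can fix a table with $F_v\le2p$ for all $v$.

Now choose $s(v)\in[M]$ independently and uniformly for each vertex $v$, and give $v$ the seed $\omega_{c_0(v),s(v)}$. The event that $v$ has imbalance greater than $t+2$ has probability $F_v\le2p$. It is mutually independent of the corresponding events at distance greater than four from $v$. Since $8p\Delta^4\le1$, the Local Lemma gives a choice of $s$ for which every imbalance is at most $t+2$. Fix this choice and the resulting orientation.

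\smallskip\noindent\emph{Step 5: the colouring.}
For $w\in W$ with $j(w)>0$, let $\theta(w)$ be the $c_0$-colour of the $j(w)$-th vertex in the sorted list $N(w)\cap U$. For every other vertex set $\theta=0$. Colour each vertex $v$ by
\[
\bigl(c_0(v),\,s(v),\,\mathbf 1_{v\in U},\,\theta(v)\bigr).
\]
This colouring is proper and has at most $2KM(K+1)=\Delta^{O(1)}$ colours. The colour of a vertex determines its seed and whether it lies in $U$. So the colours of the ends of an edge determine whether it is internal and, if it is, its direction. An edge $wv$ with $w\in W$ and $v\in U$ is directed from $w$ to $v$ exactly when $\theta(w)\ne0$ and $c_0(v)\le_w\theta(w)$. This too is determined by the colours of its ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Take the orientation and colouring from Proposition~\ref{orient}. Apply Proposition~\ref{heads} to this orientation, obtaining a second colouring and at most $\Delta/2+O(\log\Delta)$ orderings. The product $c$ of the two colourings is proper and has $\Delta^{O(1)}$ colours.

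Two disjoint edges with the same colour pair under $c$ have heads of the same colour, by Proposition~\ref{orient}. So they are separated by one of these orderings. By Lemma~\ref{pairs}, a further $O(\log\Delta)$ orderings separate all other pairs of disjoint edges.
\end{proof}

\section{The lower bound}

Throughout this section $\Delta\ge3$ is fixed and $\varepsilon=1/\Delta$. Call an $n$-vertex graph \emph{$\delta$-sparse} if every set $S$ of at most $\delta n$ vertices spans at most $(1+\varepsilon)|S|$ edges.

Given orderings $L_1,\dots,L_k$ of an $n$-vertex graph and a positive integer $m$, cut each ordering into $m$ consecutive intervals of size at most $\lceil n/m\rceil$. The resulting \emph{$m$-grid map} is $X\colon V(G)\to[m]^k$, where $X_\ell(v)$ is the index of the interval of $L_\ell$ containing $v$. Sparseness and the following observation are the basis of the lower bound in \cite{ABCMR}.

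\begin{lem}\label{long}
Suppose that $G$ is $\Delta$-regular and that $L_1,\dots,L_k$ separate all pairs of disjoint edges. If $X$ is an $m$-grid map, then at most $2\Delta m^{2k}$ edges $uv$ satisfy $X_\ell(u)\ne X_\ell(v)$ for every $\ell\in[k]$.
\end{lem}

\begin{proof}
Order the ends of each such edge $uv$ arbitrarily, and group these edges by $(X(u),X(v))$. In every ordering, two edges in the same group cross a common boundary between intervals. So they are never separated, and must share a vertex. Each of the $m^{2k}$ groups therefore has at most $2\Delta$ edges.
\end{proof}

We also use the following projection inequality of Engel, Mitsis, Pelekis and Reiher. They state it for $\sigma=(1,\dots,1)$, and the general case follows by reflecting coordinates.

\begin{lem}[{\cite[Theorem~1.5]{EMPR}}]\label{antichain}
Let $d\ge2$, let $A\subseteq\mathbb Z^d$ be finite, and let $\sigma\in\{-1,1\}^d$. Suppose that no $x,y\in A$ satisfy $\sgn(y_\ell-x_\ell)=\sigma_\ell$ for all $\ell\in[d]$. Then $|A|\le\sum_{\ell=1}^d|A^{(\ell)}|$, where $A^{(\ell)}$ is the projection of $A$ that deletes coordinate $\ell$.
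\end{lem}

The next proposition is the main step. It shows that the grid map of a separating family is highly constrained. For $k\ge1$, put
\[
\lambda=\lambda(\Delta,k)=\max\Bigl\{0,\ \frac{\Delta-k-1}{k}\log_2(k+1)-1\Bigr\}.
\]

\begin{prop}\label{structure}
For every integer $k\ge1$ and every $\delta>0$ there are integers $T$ and $n_0$, depending only on $\Delta,k,\delta$, with the following property. Let $G$ be a $\delta$-sparse $\Delta$-regular graph on $n\ge n_0$ vertices, and suppose that $L_1,\dots,L_k$ separate all pairs of disjoint edges. Let $X$ be an $m$-grid map, for any $m$. Then $V(G)$ can be partitioned into at most $T$ classes $P$, with integers $0\le r_P\le k$, such that
\begin{equation}\label{compress}
|X(P)|\le k^km^{k-r_P}\quad\text{for every }P,\qquad\text{and}\qquad\sum_P|P|\,r_P\ge\lambda n .
\end{equation}
\end{prop}

\begin{proof}
Let $q=\lceil2/\delta\rceil$, and let $Y$ be a $q$-grid map for the same orderings. Call its intervals \emph{coarse}. For large $n$ they have size at most $\delta n$. For an edge $e=uv$, let
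\[
Z(e)=\{\ell\in[k]:Y_\ell(u)=Y_\ell(v)\}.
\]
For a vertex $v$, let $J(v)$ be the set of $i\in[k]$ such that some edge $e$ at $v$ has $Z(e)=\{i\}$.

\smallskip\noindent\emph{Step 1: the sets $J(v)$ are large on average.}
Fix $\ell$, and let $F$ be any set of edges $e$ with $\ell\in Z(e)$. Applying sparseness within each coarse interval of $L_\ell$ gives
\begin{equation}\label{forest}
|F|\le(1+\varepsilon)|V(F)|,
\end{equation}
where $V(F)$ is the set of ends of edges in $F$. In particular $\sum_e|Z(e)|\le(1+\varepsilon)kn$.

Let $E_0$ and $E_1$ be the sets of edges with $|Z(e)|=0$ and $|Z(e)|=1$ respectively. Then $\sum_e|Z(e)|\ge2|E(G)|-2|E_0|-|E_1|$, and $|E_0|\le2\Delta q^{2k}$ by Lemma~\ref{long}. Hence
\[
|E_1|\ge\Delta n-(1+\varepsilon)kn-4\Delta q^{2k}.
\]
Apply \eqref{forest} to $F=\{e:Z(e)=\{\ell\}\}$ and sum over $\ell$. Since $\Delta/(1+\varepsilon)>\Delta-1$, for large $n$ we obtain
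\begin{equation}\label{Jlarge}
\sum_v|J(v)|\ge\frac{|E_1|}{1+\varepsilon}\ge(\Delta-k-1)n .
\end{equation}

\smallskip\noindent\emph{Step 2: the partition.}
For each vertex $v$ and each $i\in J(v)$, choose an edge $vu$ with $Z(vu)=\{i\}$. Define its sign vector $s^i(v)\in\{-1,0,1\}^k$ by
\[
s^i_\ell(v)=\sgn\bigl(Y_\ell(u)-Y_\ell(v)\bigr).
\]
Its only zero is in coordinate $i$. Fix a distance-$2$ colouring of $G$ with $\Delta^2+1$ colours. The \emph{type} of $v$ consists of its colour, the point $Y(v)$, the set $J(v)$, and the vectors $s^i(v)$ for $i\in J(v)$. Partition the vertices by type. The number of types is at most some $T=T(\Delta,k,\delta)$, which does not depend on $m$.

Consider a class $P$, with common set $J$ and common sign vectors $s^i$. Let $r_P$ be the least integer $r\ge0$ with $2^r+r\ge|J|$. Then $r_P\le k$ and $2^{r_P+1}\ge2^{r_P}+r_P+1\ge|J|+1$. Since $0\le|J|\le k$, concavity of the logarithm gives
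\[
r_P\ge\log_2(|J|+1)-1\ge\frac{|J|}{k}\log_2(k+1)-1 .
\]
With \eqref{Jlarge} and $r_P\ge0$, this proves the second inequality in \eqref{compress}.

\smallskip\noindent\emph{Step 3: a forbidden sign pattern in many projections.}
Fix $P$. For $Q\subseteq[k]$, let $A_Q$ be the projection of $X(P)$ that deletes the coordinates in $Q$. We claim that if $|Q|<r_P$, then $A_Q$ satisfies the hypothesis of Lemma~\ref{antichain} for some $\sigma$.

By the minimality of $r_P$, we have $|J\setminus Q|>2^{|Q|}$. For $i\in J\setminus Q$, all entries of $s^i$ on $Q$ are $\pm1$. So there are distinct $i,j\in J\setminus Q$ such that $s^i$ and $s^j$ agree on $Q$. In particular $k-|Q|\ge2$. Define $\sigma\in\{-1,1\}^{[k]\setminus Q}$ by
\[
\sigma_i=-s^j_i,\qquad\sigma_\ell=s^i_\ell\quad\text{for }\ell\notin Q\cup\{i\}.
\]
Suppose that $v,y\in P$ satisfy $\sgn(X_\ell(y)-X_\ell(v))=\sigma_\ell$ for all $\ell\notin Q$. Let $vu$ be the edge chosen for $v$ and $i$, and let $yx$ be the edge chosen for $y$ and $j$. The vertices $v,y$ are distinct and have the same distance-$2$ colour, so these edges are disjoint. In every $L_\ell$, the vertices $v$ and $y$ lie in the same coarse interval $I_\ell$. There are three cases.
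\begin{itemize}
\item If $\ell\notin Q\cup\{i\}$, then $y$ and $u$ lie on the same side of $v$, and $u\notin I_\ell$. So $y$ lies between $v$ and $u$.
\item If $\ell=i$, then $v$ and $x$ lie on the same side of $y$, and $x\notin I_\ell$. So $v$ lies between $y$ and $x$.
\item If $\ell\in Q$, then $u$ and $x$ lie outside $I_\ell$ on the same side. So both edges cross the same boundary of $I_\ell$.
\end{itemize}
Thus no ordering separates $vu$ and $yx$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 4: iterating the projection inequality.}
By Step~3 and Lemma~\ref{antichain},
\[
|A_Q|\le\sum_{\ell\notin Q}|A_{Q\cup\{\ell\}}|\qquad\text{whenever }|Q|<r_P.
\]
When $|Q|=r_P$ we trivially have $|A_Q|\le m^{k-r_P}$. Therefore
\[
|X(P)|=|A_\emptyset|\le k^{r_P}m^{k-r_P}\le k^km^{k-r_P}.\qedhere
\]
\end{proof}

We record two standard facts about random regular graphs.

\begin{lem}\label{random}
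Let $G$ be a uniformly random $\Delta$-regular graph on $[n]$. There are constants $C_\Delta,\delta>0$, depending only on $\Delta$, such that:
\begin{enumerate}
\item[(a)] for large $n$, every set $F$ of pairs of vertices satisfies $\PP(F\subseteq E(G))\le C_\Delta(6\Delta/n)^{|F|}$;
\item[(b)] $G$ is $\delta$-sparse with probability tending to $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the configuration model \cite{Bol80}: give each vertex $\Delta$ points and take a uniformly random perfect matching of all the points. The resulting multigraph is simple with probability bounded away from zero as $n\to\infty$. Conditional on being simple, it is distributed as $G$.

Put $H=\Delta n/2$ and $j=|F|$. We may assume $j\le H$. There are at most $\Delta^{2j}$ ways to realise $F$ by disjoint pairs of points. Each occurs with probability $1/\prod_{i=1}^j(2H-2i+1)$, and
\[
\prod_{i=1}^j(2H-2i+1)\ge\prod_{i=1}^j(H-i+1)\ge(H!)^{j/H}\ge(H/e)^j.
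\]
Since $e\Delta^2/H\le6\Delta/n$, this proves (a).

Suppose that $9\Delta\delta<1$ and $1\le s\le\delta n$, and put $j=\lceil(1+\varepsilon)s\rceil$. By (a), the probability that some set of $s$ vertices spans at least $j$ edges is at most
\[
C_\Delta\Bigl(\frac{en}{s}\Bigr)^s\Bigl(\frac{es^2}{2j}\cdot\frac{6\Delta}{n}\Bigr)^j
\le C_\Delta\Bigl(e(9\Delta)^{1+\varepsilon}(s/n)^{\varepsilon}\Bigr)^s .
\]
If $\delta$ is small enough, this is at most $C_\Delta2^{-s}$. It also tends to $0$ for each fixed $s$. So the sum over $1\le s\le\delta n$ tends to $0$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $k=\lfloor\Delta/2+\log_2\Delta-4\rfloor$. We must show that $\PP(\pi(G)\le k)\to0$, and we may assume $k\ge1$. Put $\tau=k-\Delta/2$. We first check that
\begin{equation}\label{gap}
\lambda\ge\tau+\tfrac12 .
\end{equation}
If $\tau<0$, then $\tau\le-1/2$, and \eqref{gap} holds because $\lambda\ge0$. If $\tau\ge0$, then $k\ge\Delta/2\ge2^{\tau+3}>2\tau+1$ and $\Delta-k-1=k-(2\tau+1)$. Hence
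\[
\lambda\ge\Bigl(1-\frac{2\tau+1}{2^{\tau+3}}\Bigr)(\tau+3)-1
=\tau+2-\frac{2\tau^2+7\tau+3}{8\cdot2^\tau}\ge\tau+\frac12 .
\]
The last step uses $12\cdot2^\tau\ge12+8\tau+2\tau^2$, which follows from the exponential series.

Take $\delta$ from Lemma~\ref{random}, and then $T$ from Proposition~\ref{structure}. Since $T$ does not depend on $m$, we can fix $m$ so large that
\begin{equation}\label{mchoice}
Tk^k(20k)^{\Delta/2}m^{-1/2}\le\tfrac12 .
\end{equation}
From now on, $O(1)$ denotes a quantity bounded independently of $n$.

Let $\mathcal X$ be the set of all maps $X\colon[n]\to[m]^k$ with these two properties:
\begin{itemize}
\item each coordinate takes each value at most $\lceil n/m\rceil$ times;
\item \eqref{compress} holds for some partition of $[n]$ into at most $T$ classes and some integers $0\le r_P\le k$.
\end{itemize}
This set does not depend on $G$. There are at most $T^n$ choices for the partition, and $O(1)$ choices for the integers $r_P$ and the sets $X(P)\subseteq[m]^k$. Given these, there are at most $\prod_P(k^km^{k-r_P})^{|P|}$ choices for $X$. Therefore
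\begin{equation}\label{count}
|\mathcal X|\le O(1)\,\bigl(Tk^km^{k-\lambda}\bigr)^n .
\end{equation}

Let $j=\Delta n/2-2\Delta m^{2k}$. Say that $X\in\mathcal X$ \emph{fits} $G$ if, for at least $j$ edges $uv$ of $G$, the points $X(u)$ and $X(v)$ agree in some coordinate. Suppose that $n$ is large, $G$ is $\delta$-sparse and $\pi(G)\le k$. Take $k$ separating orderings, with repetitions if necessary. Their $m$-grid map belongs to $\mathcal X$ by Proposition~\ref{structure}, and it fits $G$ by Lemma~\ref{long}.

For a fixed $X\in\mathcal X$, at most $kn^2/(2m)$ pairs of vertices agree in some coordinate. By Lemma~\ref{random}(a), for large $n$,
\[
\PP(X\text{ fits }G)\le C_\Delta\Bigl(\frac{ekn^2}{2mj}\cdot\frac{6\Delta}{n}\Bigr)^j
\le C_\Delta\Bigl(\frac{20k}{m}\Bigr)^j
=O(1)\Bigl(\frac{20k}{m}\Bigr)^{\Delta n/2},
\]
where we used $\Delta n/j\to2$ and $6e<20$. By \eqref{gap}, \eqref{mchoice} and \eqref{count}, the probability that some member of $\mathcal X$ fits $G$ is at most
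\[
O(1)\Bigl(Tk^k(20k)^{\Delta/2}m^{k-\lambda-\Delta/2}\Bigr)^n\le O(1)\,2^{-n}.
\]
Together with Lemma~\ref{random}(b), this shows that $\PP(\pi(G)\le k)\to0$.
\end{proof}

\end{document}
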